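\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\mP}{\mathbb P}
\newcommand{\pa}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\lal}{\langle}
\newcommand{\ral}{\rangle}
\newcommand{\vrh}{\varrho}
\newcommand{\vth}{\vartheta}
\newcommand{\mfu}{\mathfrak u}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\nm}{\nabla_{\!\mu}}
\newcommand{\sm}{\sqrt{\mu}}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
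\newcommand{\intr}{\int_{\R^3}}
\newcommand{\re}{\operatorname{Re}}

\title[A short proof of the Navier--Stokes--Fourier limit]{A short proof of the incompressible Navier--Stokes--Fourier limit for a nonlinear quantum Fokker--Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi, Hwang and Hyun showed that small diffusively scaled solutions of a self-consistent quantum Fokker--Planck equation converge to solutions of the incompressible Navier--Stokes--Fourier system. We give a short, self-contained proof of their theorem, including the construction of global solutions with bounds uniform in the Knudsen number. We write the collision flux as an orthogonal projection, which yields the coercivity, the nonlinear estimates and the convection terms with little computation. The macroscopic dissipation follows from the fact that multiplication by the symbol of free transport is injective on the collision invariants. The acoustic waves disappear because their two-point correlation concentrates on a null set. No interaction functional, hierarchy of mixed derivatives, spectral analysis or dispersive estimate is needed. The proof works in $H^s$ for every real $s>3$.
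\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When collisions are frequent, a gas stays close to local equilibrium, and its small fluctuations are expected to obey the equations of an incompressible fluid \cite{BGL91}. For a gas of bosons ($\kappa=1$) or fermions ($\kappa=-1$), the equilibria are no longer Maxwellian, and the statistics enter the coefficients of the fluid equations.

This paper concerns the following model of such a gas, proposed by Choi, Hwang and Hyun \cite{CHHa}:
\begin{equation}\label{eq:model}
\pa_tf+p\cdot\nabla_xf=Q(f):=\rho\,\nabla_p\cdot\{\Theta\nabla_pf+(p-u)f(1+\hbar\kappa f)\},\qquad (x,p)\in\R^3\times\R^3.
\end{equation}
Here $\hbar>0$ is fixed, and
\begin{equation}\label{eq:fields}
\rho:=\intr f\rd p,\quad
u:=\frac{\intr pf(1+\hbar\kappa f)\rd p}{\intr f(1+\hbar\kappa f)\rd p},\quad
\Theta:=\frac1{3\rho}\intr(|p|^2-u\cdot p)f(1+\hbar\kappa f)\rd p.
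\end{equation}
The same authors established its incompressible Navier--Stokes--Fourier limit in \cite{CHHb}. Our aim is a simpler proof of that result, which uses no estimate from \cite{CHHa} or \cite{CHHb}.

\subsection{Main result}

Fix $\theta_*>0$ with $\hbar e^{-\theta_*}<1$, and put
\[
\calF:=\big(e^{\frac{|p|^2}2+\theta_*}-\hbar\kappa\big)^{-1},\quad
\mu:=\calF(1+\hbar\kappa\calF),\quad \eta:=1+2\hbar\kappa\calF.
\]
Then $\calF$, $\sm$ and $\eta-1$ are radial Schwartz functions, $\mu>0$, and
\begin{equation}\label{eq:derivs}
\nabla_p\calF=-p\mu,\quad \nabla_p\mu=-p\eta\mu,\quad \nabla_p\eta=-2\hbar\kappa p\mu.
\end{equation}
For a Knudsen number $0<\e\le1$, we look for solutions of $\e\pa_tf^\e+p\cdot\nabla_xf^\e=\e^{-1}Q(f^\e)$ of the form $f^\e=\calF+\e\sm\,g^\e$. The equation becomes
\begin{equation}\label{eq:pert}
\e\pa_tg^\e+p\cdot\nabla_xg^\e=\frac1\e Lg^\e+\Gamma^\e(g^\e),\qquad g^\e(0)=g^\e_0,
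\end{equation}
where $L$ is the linearization and $\Gamma^\e$ the remainder; see \eqref{eq:L} and \eqref{eq:Gamma}. Solutions are understood in the sense of distributions, with nonvanishing denominators in \eqref{eq:fields}.

We write $\lal\cdot,\cdot\ral$ for the inner product of $L^2_p$, and $P$ for the orthogonal projection onto
\[
\calN:=\big\{(\mathsf a+\mathsf b\cdot p+\mathsf c|p|^2)\sm\ :\ \mathsf a,\mathsf c\in\R,\ \mathsf b\in\R^3\big\}.
\]
The norm of $H^s=H^s(\R^3\times\R^3)$ is $\|\cdot\|_s$, and $\calD^s$ is the space with norm
\[
\|v\|_{\calD^s}^2:=\|v\|_s^2+\|\nabla_pv\|_s^2+\|pv\|_s^2.
\]
We keep the constants and moments of \cite{CHHb}:
\[
m_0:=\intr\mu\rd p,\quad m_2:=\frac13\intr|p|^2\mu\rd p,\quad \phi:=\frac{3m_2}{m_0},\quad
\psi:=\frac1{3m_2}\intr|p|^4\mu\rd p,\quad \beta:=\frac\psi\phi-1,
\]
\[
\vrh^\e:=\lal g^\e,\sm\ral,\quad \mfu^\e:=\lal g^\e,p\sm\ral,\quad
\vth^\e:=\Big\lal g^\e,\Big(\frac{|p|^2}\phi-1\Big)\sm\Big\ral,\quad
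q^\e:=\frac{\vth^\e-\beta\vrh^\e}{1+\beta}.
\]
Note that $m_0\beta=\int(|p|^2/\phi-1)^2\mu\rd p>0$, and that $m_2=\int\calF\rd p$ by \eqref{eq:derivs}. The entries of
\[
A:=\Big(p\otimes p-\frac{|p|^2}3\mathbb I_3\Big)\sm,\qquad B:=\frac12p\,(|p|^2-\psi)\sm
\]
belong to $\calN^\perp$, by symmetry and the choice of $\psi$. Let $\widetilde A,\widetilde B\perp\calN$ solve $L\widetilde A=A$ and $L\widetilde B=B$ (see Section \ref{ssec:aux}). The transport coefficients are
\begin{equation}\label{eq:coeffs}
\nu_\hbar:=-\frac{\lal\widetilde A,A\ral}{10m_2}>0,\qquad
\kappa_\hbar:=-\frac{4\lal\widetilde B,B\ral}{3m_0\beta\phi\psi}>0,
\end{equation}
where the products are summed over all entries. Finally, $\mP$ is the Leray projection.

\begin{theorem}\label{thm:main}
Let $s>3$. There are constants $\delta_{\rm in},C>0$, depending only on $s,\hbar,\kappa,\theta_*$, such that the following holds whenever $\|g_0^\e\|_s\le\delta_{\rm in}$ for all $0<\e\le1$.

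\smallskip\noindent
{\rm(i)} Problem \eqref{eq:pert} has a unique solution $g^\e\in C([0,\infty);H^s)\cap L^2_{\rm loc}([0,\infty);\calD^s)$, and
\begin{equation}\label{eq:unif}
\sup_{t\ge0}\|g^\e(t)\|_s+\frac1\e\|(I-P)g^\e\|_{L^2(0,\infty;\calD^s)}\le C.
\end{equation}
In particular, $(I-P)g^\e\to0$ strongly in $L^2(0,\infty;H^s)$.

\smallskip\noindent
{\rm(ii)} Suppose also that $(\vrh^\e,\mfu^\e,\vth^\e)(0)\rightharpoonup(\vrh_0,\mfu_0,\vth_0)$ weakly in $L^2(\R^3)$, and let $T>0$. Then, as $\e\to0$, $g^\e$ converges weakly-$\star$ in $L^\infty(0,T;H^s)$ to
\begin{equation}\label{eq:g}
g=\Big\{\frac{\mfu\cdot p}{m_2}+\vth\Big[\frac1{m_0\beta}\Big(\frac{|p|^2}\phi-1\Big)-\frac1{m_0}\Big]\Big\}\sm,
\end{equation}
so that $\vrh:=\lal g,\sm\ral$ satisfies $\vrh+\vth=0$. Here $(\mfu,\vth)$ is the unique solution in $L^\infty(0,T;H^s(\R^3))$ of
\begin{equation}\label{eq:NSF}
\begin{cases}
\pa_t\mfu+\dfrac1{m_2}\mfu\cdot\nabla_x\mfu+\nabla_x\mathfrak p=\nu_\hbar\Delta_x\mfu,\qquad \nabla_x\cdot\mfu=0,\\[2mm]
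\pa_t\vth+\dfrac1{m_2}\mfu\cdot\nabla_x\vth=\kappa_\hbar\Delta_x\vth,\\[2mm]
\mfu(0)=\mP\mfu_0,\qquad \vth(0)=\dfrac{\vth_0-\beta\vrh_0}{1+\beta}.
\end{cases}
\end{equation}
Moreover, for every $0<\zeta<1$,
\begin{align}
(\mP\mfu^\e,q^\e)&\to(\mfu,\vth)&&\text{strongly in }C([0,T];H^{s-\zeta}_{\rm loc}(\R^3)),\label{eq:slow}\\
((I-\mP)\mfu^\e,\vrh^\e+\vth^\e)&\to0&&\text{strongly in }L^2(0,T;H^{s-\zeta}_{\rm loc}(\R^3)).\label{eq:fast}
\end{align}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.1]{CHHb}. That theorem assumes $s\ge4$, strong convergence of the initial moments in $H^{s-1}$, and $f^\e_0\ge0$ (with $f_0^\e\le1/\hbar$ for fermions). It gives convergence along a subsequence, with $H^{s-1-\zeta}_{\rm loc}$ in \eqref{eq:slow}--\eqref{eq:fast}. The solutions used there lie in the uniqueness class of (i), so they coincide with ours. The coefficients \eqref{eq:coeffs} are also the same, since $\psi=(1+\beta)\phi$. We do not use the pointwise bounds on $f_0^\e$. Their propagation, which is a separate statement in \cite{CHHb}, is not discussed here.
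\end{remark}

\subsection{Related results}

Incompressible limits of solutions near equilibrium are usually proved in one of two ways. The spectral method goes back to Bardos and Ukai \cite{BU91}. It was put in abstract form by Gervais and Lods \cite{GL24}, and extended by Gervais \cite{Ger26} to operators that are not bilinear, among them the classical self-consistent Fokker--Planck operator. It rests on a detailed study of the linearized semigroup, and the theorem of \cite{Ger26} is set in spaces without velocity derivatives. The energy method of Guo \cite{Guo06} was applied to the Boltzmann equation in \cite{JXZ18} and to its Fermi--Dirac version in \cite{JXZ22}; see also \cite{CJ24} for a Fokker--Planck model with constant temperature.

The closest work, \cite{CHHb}, follows the energy method. Its uniform bounds are adapted from the local theory, nonlinear estimates, weighted hierarchy of mixed derivatives and interaction functional of \cite{CHHa}. It then proves a dispersive estimate for the acoustic group and expands the fluxes with remainders.

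Several ideas below are borrowed. From \cite{CHHb} we take the variable $q^\e$ and the separation into slow and acoustic modes. The moment method of Section \ref{sec:NSF} is due to Bardos, Golse and Levermore \cite{BGL91}, and Lemma \ref{lem:quad} is the analogue of their identity for the quadratic term. Combining a uniform linear estimate with a contraction is the scheme of \cite{BU91,GL24,Ger26}. Estimating velocity derivatives on the microscopic part alone is a device of \cite{Guo06}. The injectivity used in Step 2 of Proposition \ref{prop:lin} is the condition behind Kawashima's compensating functions \cite{Kaw90} and Guo's macroscopic equations. We exploit it through a Fourier transform in time and space, as in velocity averaging \cite{GLPS88}; for related Fourier estimates of the hydrodynamic part, see \cite{Mas93,EGM18}. Lemma \ref{lem:acoustic} is a variant of the Wiener argument behind the RAGE theorem, which was applied to acoustic waves in \cite{FGN12}, for example.

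\subsection{Strategy of the proof and organization of the paper}

The definitions of $u$ and $\Theta$ say exactly that the collision flux is orthogonal to a fixed four-dimensional space. We may therefore project the flux without changing it. The projection removes every term that would require a second-order expansion of $u$ or $\Theta$. It also displays $-L$ as a square, and it makes the nonlinearity orthogonal to $\calN$.

The uniform bounds then reduce to one linear estimate, which we prove at a fixed spatial frequency $\xi$. Only the norms $L^2_p$ and $H^s_p$ are estimated, since Plancherel's theorem supplies the mixed derivatives. The macroscopic part is controlled because $\e\tau+p\cdot\xi$ cannot annihilate a nonzero element of $\calN$. A single contraction gives existence, uniqueness and \eqref{eq:unif}. This is done in Section \ref{sec:unif}.

In Section \ref{sec:compact} we show that the time-integrated correlation of an acoustic wave at frequencies $\xi$ and $\xi'$ concentrates on the null set $\{|\xi|=|\xi'|\}$. This gives strong local convergence of $g^\e$, together with incompressibility and the Boussinesq relation. In Section \ref{sec:NSF} the fluxes can thus be computed directly on the limit.

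The letters $c,C$ denote positive constants independent of $\e$ and $\xi$. In Section \ref{sec:unif} they are also independent of $T$.

\section{Uniform estimates and global solutions}\label{sec:unif}

\subsection{Structure of the collision operator}

We introduce the weighted gradient and its adjoint in $L^2_p$,
\[
\nm v:=\sm\,\nabla_p\frac v{\sm}=\nabla_pv+\frac12p\eta v,\qquad
\nm^*S=-\frac1{\sm}\nabla_p\cdot(\sm S)=-\nabla_p\cdot S+\frac12p\cdot\eta S.
\]
The space $\nm\calN$ is spanned by $p\sm$ and the constant vectors times $\sm$. Let $\Pi$ be the orthogonal projection of $L^2_p(\R^3;\R^3)$ onto $(\nm\calN)^\perp$. Both $P$ and $I-\Pi$ have finite rank and Schwartz kernels, and
\begin{equation}\label{eq:orth}
\Pi\nm P=0,\qquad P\nm^*\Pi=0.
\end{equation}

\begin{lemma}\label{lem:struct}
Let $f=\calF+\sm\,G$ have the fields \eqref{eq:fields}, and set $V:=u+(\Theta-1)p$. Then $Q(f)=\sm\,\{LG-\nm^*\Pi\calM(G)G\}$, where
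\begin{align}
L&=-m_2\nm^*\Pi\nm,\label{eq:L}\\
\calM(G)v&:=(\rho\Theta-m_2)\nm v-\rho\eta Vv+\hbar\kappa\rho(p-u)\sm\,Gv.\label{eq:M}
\end{align}
\end{lemma}

\begin{proof}
Define $j$ by $\sm\,j=\Theta\nabla_pf+(p-u)f(1+\hbar\kappa f)$, so that $Q(f)=-\rho\sm\,\nm^*j$. By \eqref{eq:fields}, $\int\sm\,j\rd p=0$ and $\int p\cdot\sm\,j\rd p=0$. In other words, $j=\Pi j$. By \eqref{eq:derivs},
\[
\frac{\nabla_pf}{\sm}=\nm G-p(\sm+\eta G),\qquad
\frac{f(1+\hbar\kappa f)}{\sm}=\sm+\eta G+\hbar\kappa\sm\,G^2,
\]
and hence
\begin{equation}\label{eq:j}
j=\Theta\nm G-V\sm-\eta VG+\hbar\kappa(p-u)\sm\,G^2.
\end{equation}
Since $V\sm\in\nm\calN$, applying $\Pi$ gives $\rho j=\Pi\{m_2\nm G+\calM(G)G\}$.
\end{proof}

At $G=0$ we have $(\rho,u,\Theta)=(m_2,0,1)$, so $\calM(0)=0$. Thus $L$ is indeed the linearization, and
\begin{equation}\label{eq:Gamma}
\Gamma^\e(g)=-\nm^*\Pi R^\e(g),\qquad R^\e(g):=\frac1\e\calM(\e g)g.
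\end{equation}
The fields \eqref{eq:fields} are rational functions of finitely many moments $\lal G,\varphi\ral$ and $\lal G^2,\varphi\ral$, with $\varphi$ in the Schwartz class. Let $a_1(G)$ and $V_1(G)$ be the terms linear in $G$ in the Taylor expansions of $\rho\Theta$ and $V$. Then $a_1(G)$ and the coefficients of the affine function $V_1(G)$ are linear moments of $G$. The linear part of $\calM$ is
\begin{equation}\label{eq:M1}
\calM_1(G)v:=a_1(G)\nm v-m_2\eta V_1(G)v+\hbar\kappa m_2p\sm\,Gv.
\end{equation}
We measure dissipation by
\[
[v]:=\|(I-P)v\|_{\calD^s}+\|\nabla_xPv\|_{s-1}.
\]

\begin{lemma}\label{lem:nonlin}
There is $\delta_0>0$ such that, for $\|G\|_s,\|G'\|_s\le\delta_0$ and $v\in\calD^s$,
\[
\|\calM(G)v-\calM(G')v\|_s\le C\|G-G'\|_s[v],\qquad
\|\calM(G)v-\calM_1(G)v\|_s\le C\|G\|_s^2[v].
\]
\end{lemma}

\begin{proof}
Let a hat denote the Fourier transform in $x$. For $b=b(x)\in H^s_x$ and $F\in H^s$, we have
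\begin{equation}\label{eq:prod}
\|bF\|_s\le C\|\widehat b\|_{L^1}\|F\|_s+C\big\||\xi|^s\widehat b\big\|_{L^2}\|\widehat F\|_{L^1_\xi L^2_p}
\le C\|\nabla_xb\|_{H^{s-1}_x}\|F\|_s.
\end{equation}
The first inequality is Young's inequality combined with $\lal(\xi,y)\ral^s\le C\lal(\xi-\xi',y)\ral^s+C|\xi'|^s$, where $y$ is dual to $p$. The second holds because $|\xi|^{-1}\lal\xi\ral^{1-s}$ and $\lal\xi\ral^{-s}$ belong to $L^2(\R^3)$.

We deduce that, for $a\in H^s_x$ and $E\in H^s$,
\begin{equation}\label{eq:bilin}
\|a\nabla_pv\|_s+\|apv\|_s+\|av\|_s\le C\|a\|_{H^s_x}[v],\qquad \|Ev\|_s\le C\|E\|_s[v].
\end{equation}
For the part $(I-P)v$, use \eqref{eq:prod} with $b=a$, and the fact that $H^s(\R^6)$ is an algebra for $s>3$. The part $Pv$ is a sum of five terms $b(x)\varphi(p)$, with $\varphi$ Schwartz and $\|\nabla_xb\|_{H^{s-1}_x}\le C[v]$. For each of them, use \eqref{eq:prod} with this $b$.

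Up to factors $\eta$, which are bounded on $H^s$, the expression \eqref{eq:M} is a sum of products of the form \eqref{eq:bilin}, with
\[
a\in\{\rho\Theta-m_2,\ \rho u,\ \rho(\Theta-1)\},\qquad E=\hbar\kappa\rho(p-u)\sm\,G.
\]
The moments $\lal G,\varphi\ral$ and $\lal G^2,\varphi\ral$ are bounded linear and quadratic maps from $H^s$ to the Banach algebra $H^s_x$. The denominators in \eqref{eq:fields} are positive constants at $G=0$, so they can be inverted by geometric series. Hence $G\mapsto a\in H^s_x$ and $G\mapsto E\in H^s$ are analytic near $0$, and they vanish at $0$. Both estimates now follow from Taylor's formula and \eqref{eq:bilin}.
\end{proof}

\subsection{The linear problem}

Functions in this subsection are complex-valued, and $\calN$ is complexified. For $k\in\{0,s\}$, let $(\cdot,\cdot)_k$ and $|\cdot|_k$ be the inner product and norm of $H^k_p$, defined by the Fourier weight $\lal y\ral^{2k}$. Let $D^k$ be the space of functions of $p$ with norm
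\[
|v|_{D^k}^2:=|v|_k^2+|\nabla_pv|_k^2+|pv|_k^2.
\]
Schwartz functions are dense in $D^k$, and pairings are extended from them by continuity. Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\|v\|_s^2\simeq\intr\big(\lal\xi\ral^{2s}|\widehat v|_0^2+|\widehat v|_s^2\big)\rd\xi,\qquad
\|v\|_{\calD^s}^2\simeq\intr\big(\lal\xi\ral^{2s}|\widehat v|_{D^0}^2+|\widehat v|_{D^s}^2\big)\rd\xi.
\end{equation}
We shall also use that, for every $\gamma>0$,
\begin{equation}\label{eq:interp}
|v|_k^2\le\gamma|\nabla_pv|_k^2+C_\gamma|v|_0^2.
\end{equation}

\begin{lemma}\label{lem:vel}
For $k\in\{0,s\}$ and $\xi\in\R^3$,
\begin{gather}
|\nm v|_k\le C|v|_{D^k},\qquad |(\nm^*\Pi S,v)_k|\le C|S|_k|v|_{D^k},\label{eq:v1}\\
|\re(ip\cdot\xi\,v,v)_s|\le C\big(|v|_s^2+|\xi|^{2s}|v|_0^2\big),\label{eq:v2}\\
-\re(Lv,v)_k\ge c|v|_{D^k}^2-C|v|_0^2,\label{eq:v3}\\
-\lal Lv,v\ral=m_2|\Pi\nm v|_0^2\ge c|(I-P)v|_{D^0}^2.\label{eq:v4}
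\end{gather}
\end{lemma}

\begin{proof}
Let $v^\sharp$ be the Fourier transform of $v$ in $p$. Multiplication by $p_j$ becomes $i\pa_{y_j}$, so an integration by parts yields
\begin{equation}\label{eq:comm}
|(p_jv,v')_k-(v,p_jv')_k|\le2k\intr\lal y\ral^{2k-1}|v^\sharp||v'^\sharp|\rd y\le2k|v|_k|v'|_k.
\end{equation}
Since $\Pi$ and $\eta$ are bounded on $H^k_p$, this proves \eqref{eq:v1}. Taking $v'=v$ and using $|\xi|\lal y\ral^{2s-1}\le|\xi|^{2s}+\lal y\ral^{2s}$, we get \eqref{eq:v2}.

Next, $\nm^*\nm=-\Delta_p+\frac14|p|^2\eta^2-\frac12\nabla_p\cdot(p\eta)$. Therefore $-L$ differs from $m_2(-\Delta_p+\frac14|p|^2)$ by a constant, a Schwartz potential and a finite-rank operator with Schwartz kernel. All three are bounded on $H^k_p$. By \eqref{eq:comm},
\[
-\re(Lv,v)_k\ge m_2\Big(|\nabla_pv|_k^2+\frac14|pv|_k^2\Big)-C|v|_k\big(|pv|_k+|v|_k\big),
\]
and \eqref{eq:v3} follows from Young's inequality and \eqref{eq:interp}.

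By \eqref{eq:orth}, it suffices to prove \eqref{eq:v4} for $v\perp\calN$. If it failed, there would be $v_n\perp\calN$ with $|v_n|_{D^0}=1$ and $|\Pi\nm v_n|_0\to0$. As $D^0$ embeds compactly in $L^2_p$, a subsequence converges weakly in $D^0$ and strongly in $L^2_p$ to some $v\perp\calN$ with $\nm v\in\nm\calN$. The kernel of $\nm$ is spanned by $\sm$, so $v\in\calN$, and thus $v=0$. This contradicts \eqref{eq:v3} with $k=0$.
\end{proof}

We recall the theorem of J.-L.~Lions \cite[Chapter 3]{LM72}. Let $W\subset H\subset W'$ be separable Hilbert spaces with dense continuous embeddings. Let $\mathcal L:W\to W'$ be bounded, with $\re(\mathcal Lv,v)\ge c\|v\|_W^2-C\|v\|_H^2$. Then $v\mapsto(\pa_tv+\mathcal Lv,v(0))$ is an isomorphism from $L^2(0,T;W)\cap H^1(0,T;W')$ onto $L^2(0,T;W')\times H$. Elements of the first space belong to $C([0,T];H)$ and satisfy $\ddt\|v\|_H^2=2\re(\pa_tv,v)$.

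For $0<T<\infty$, we work in the Banach space
\[
X_T:=C([0,T];H^s)\cap L^2(0,T;\calD^s),\qquad
\|g\|_{X_T}:=\sup_{0\le t\le T}\|g(t)\|_s+\Big(\int_0^T[g(t)]^2\rd t\Big)^{1/2}.
\]

\begin{proposition}\label{prop:lin}
For $g_0\in H^s$ and $R\in L^2(0,T;H^s)^3$, the problem
\begin{equation}\label{eq:lin}
\e\pa_tg+p\cdot\nabla_xg=\frac1\e Lg-\nm^*\Pi R,\qquad g(0)=g_0,
\end{equation}
has a unique solution $g\in X_T$. With $C_0\ge1$ independent of $T$ and $\e\in(0,1]$,
\begin{equation}\label{eq:linest}
\|g\|_{X_T}+\frac1\e\|(I-P)g\|_{L^2(0,T;\calD^s)}\le C_0\big(\|g_0\|_s+\|R\|_{L^2(0,T;H^s)}\big).
\end{equation}
\end{proposition}

\begin{proof}
Take the Fourier transform in $x$, fix $\xi\ne0$, and omit the hats. The equation reads
\begin{equation}\label{eq:fibre}
\e\pa_tg+ip\cdot\xi\,g=\frac1\e Lg-\nm^*\Pi R.
\end{equation}
By \eqref{eq:v1}--\eqref{eq:v3}, Lions's theorem applies with $W=D^s$ and $H=H^s_p$. It gives a unique solution, which depends continuously on $\xi$ and on the data. Set
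\[
w:=(I-P)g,\qquad E_k:=|g_0|_k^2+\int_0^T|R|_k^2\rd t.
\]

\medskip\noindent
\textbf{Step 1. Microscopic dissipation.}
Pair \eqref{eq:fibre} with $g/\e$ in $L^2_p$. By \eqref{eq:orth}, \eqref{eq:v1} and \eqref{eq:v4},
\[
\frac12\ddt|g|_0^2+\frac c{\e^2}|w|_{D^0}^2\le\frac C\e|R|_0|w|_{D^0}.
\]
Therefore
\begin{equation}\label{eq:s1}
\sup_{[0,T]}|g|_0^2+\frac1{\e^2}\int_0^T|w|_{D^0}^2\rd t\le CE_0.
\end{equation}

\medskip\noindent
\textbf{Step 2. Macroscopic dissipation.}
The right-hand side of \eqref{eq:fibre} is $-\nm^*\Pi J$ with $J:=m_2\e^{-1}\nm w+R$, and $\int_0^T|J|_0^2\rd t\le CE_0$ by \eqref{eq:s1}. For $\tau\in\R$, put
\[
\check v(\tau):=\int_0^Te^{-it\tau}v(t)\rd t,\qquad \sigma:=\e\tau+p\cdot\xi,\qquad \lambda:=(\e^2\tau^2+|\xi|^2)^{1/2}.
\]
Then \eqref{eq:fibre} becomes
\begin{equation}\label{eq:symbol}
i\sigma P\check g=-i\sigma\check w-\nm^*\Pi\check J+\e\big(g_0-e^{-iT\tau}g(T)\big).
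\end{equation}
A product of nonzero polynomials is nonzero, so $\sigma\chi\ne0$ for $0\ne\chi\in\calN$. By homogeneity and the compactness of the unit spheres of $\R^4$ and $\calN$,
\[
c\lambda|\chi|_0\le|\sigma\chi|_0\le|\sigma\chi|_{D^0}\le C\lambda|\chi|_0\qquad\text{for all }\chi\in\calN.
\]
Pairing \eqref{eq:symbol} with $\sigma P\check g$, and using \eqref{eq:v1} and \eqref{eq:s1}, we find
\[
\lambda|P\check g|_0\le C\big(\lambda|\check w|_{D^0}+|\check J|_0+\e E_0^{1/2}\big).
\]
Multiply by $|\xi|/\lambda\le1$, square, and integrate in $\tau$. Since $\int_\R\e^2|\xi|^2\lambda^{-2}\rd\tau=\pi\e|\xi|$, Plancherel's theorem and \eqref{eq:s1} give
\begin{equation}\label{eq:s2}
|\xi|^2\int_0^T|Pg|_0^2\rd t\le C\big(\e^2|\xi|^2+1+\e|\xi|\big)E_0\le C\lal\xi\ral^2E_0.
\end{equation}

\medskip\noindent
\textbf{Step 3. Velocity regularity.}
Applying $I-P$ to \eqref{eq:fibre}, we obtain
\[
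\e\pa_tw+ip\cdot\xi\,w=\frac1\e Lw-\nm^*\Pi R+i\{P(p\cdot\xi\,g)-p\cdot\xi\,Pg\}.
\]
The last term has $H^s_p$ norm at most $C|\xi||g|_0$. Pair with $w/\e$ in $H^s_p$ and use \eqref{eq:v1}--\eqref{eq:v3} and $\e\le1$:
\[
\frac12\ddt|w|_s^2+\frac c{\e^2}|w|_{D^s}^2\le\frac C{\e^2}\big(|w|_s^2+\lal\xi\ral^{2s}|w|_0^2\big)+\frac C\e\big(|R|_s+|\xi||g|_0\big)|w|_{D^s}.
\]
By \eqref{eq:interp} and Young's inequality,
\[
\ddt|w|_s^2+\frac c{\e^2}|w|_{D^s}^2\le C\Big(\frac{\lal\xi\ral^{2s}}{\e^2}|w|_0^2+|\xi|^2|g|_0^2+|R|_s^2\Big).
\]
The time integral of the right-hand side is controlled by \eqref{eq:s1} and \eqref{eq:s2}. As $|Pg|_s\le C|g|_0$, we conclude that
\begin{equation}\label{eq:s3}
\sup_{[0,T]}|g|_s^2+\frac1{\e^2}\int_0^T|w|_{D^s}^2\rd t\le C\big(E_s+\lal\xi\ral^{2s}E_0\big).
\end{equation}

Now add $\lal\xi\ral^{2s}$ times \eqref{eq:s1} and $\lal\xi\ral^{2s-2}$ times \eqref{eq:s2} to \eqref{eq:s3}, and integrate in $\xi$. By \eqref{eq:planch}, this is \eqref{eq:linest}. Continuity in time with values in $H^s$ follows by dominated convergence. Uniqueness holds because the Fourier transform of any solution in $X_T$ solves \eqref{eq:fibre} in $L^2(0,T;D^s)$ for almost every $\xi$. In particular, real data give real solutions.
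\end{proof}

\subsection{Uniform global estimates}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(i)}]
Let $\|g\|_{X_T},\|g'\|_{X_T}\le\delta_0$. Since $\calM(0)=0$, Lemma \ref{lem:nonlin} gives
\begin{align}
\|R^\e(g)-R^\e(g')\|_{L^2(0,T;H^s)}&\le C_1\big(\|g\|_{X_T}+\|g'\|_{X_T}\big)\|g-g'\|_{X_T},\label{eq:lip}\\
\|R^\e(g)-\calM_1(g)g\|_{L^2(0,T;H^s)}&\le C\e\|g\|_{X_T}^3,\label{eq:cubic}
\end{align}
with constants independent of $\e$ and $T$. Fix $\delta>0$ with $2\delta\le\delta_0$ and $8C_0C_1\delta\le1$, and set $\delta_{\rm in}:=\delta/(2C_0)$.

Consider the map that sends $g$ to the solution of \eqref{eq:lin} with datum $g_0^\e$ and $R=R^\e(g)$. For $\|g\|_{X_T}\le\delta$, the right-hand side of \eqref{eq:linest} is at most $\delta/2+C_0C_1\delta^2\le\delta$. So the map preserves the closed ball of radius $\delta$, and by \eqref{eq:lip} its Lipschitz constant there is at most $1/4$. The fixed point $g^\e$ solves \eqref{eq:pert} on $[0,T]$, and the left-hand side of \eqref{eq:linest} is at most $\delta$ for it.

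Let $g'\in X_T$ be any solution that agrees with $g^\e$ on $[0,t_0]$, where $0\le t_0<T$. On a short interval $[t_0,t_1]$, the $X$-norm of $g'$ is at most $2\delta$. On this interval, \eqref{eq:linest} and \eqref{eq:lip} give $\|g^\e-g'\|_X\le\frac38\|g^\e-g'\|_X$, so $g'=g^\e$ there. This proves uniqueness. The solutions for different $T$ therefore agree, and letting $T\to\infty$ gives \eqref{eq:unif}.
\end{proof}

\section{Compactness and the macroscopic constraints}\label{sec:compact}

\subsection{Local conservation laws}

From now on $T$ is fixed. Put
\[
r^\e:=\vrh^\e+\vth^\e,\qquad \calA^\e:=\frac1\e\lal g^\e,A\ral,\qquad \calB^\e:=\frac1\e\lal g^\e,B\ral.
\]
By \eqref{eq:unif}, the moments $\vrh^\e,\mfu^\e,\vth^\e$ are bounded in $C([0,T];H^s_x)$. Since $A,B\perp\calN$, the fluxes $\calA^\e,\calB^\e$ are bounded in $L^2(0,T;H^s_x)$. Observe that
\begin{equation}\label{eq:rq}
\phi r^\e=\lal g^\e,|p|^2\sm\ral,\qquad \psi q^\e=\lal g^\e,(|p|^2-\psi)\sm\ral.
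\end{equation}
By \eqref{eq:orth}, the right-hand side of \eqref{eq:pert} is orthogonal to $\calN$. Testing with $(|p|^2-\psi)\sm$, $p\sm$ and $|p|^2\sm$ gives
\begin{equation}\label{eq:cons}
\begin{cases}
\pa_tq^\e+\dfrac2\psi\nabla_x\cdot\calB^\e=0,\\[2mm]
\pa_t\mfu^\e+\dfrac\phi{3\e}\nabla_xr^\e+\nabla_x\cdot\calA^\e=0,\\[2mm]
\pa_tr^\e+\dfrac\psi{\phi\e}\nabla_x\cdot\mfu^\e+\dfrac2\phi\nabla_x\cdot\calB^\e=0.
\end{cases}
\end{equation}

\subsection{Vanishing of the acoustic modes}

\begin{lemma}\label{lem:acoustic}
The convergence \eqref{eq:fast} holds.
\end{lemma}

\begin{proof}
Let $c_{\rm ac}:=\sqrt{\psi/3}$. By \eqref{eq:cons}, each of the two functions
\[
z^\e:=\frac\phi3\widehat{r^\e}\pm c_{\rm ac}\frac\xi{|\xi|}\cdot\widehat{\mfu^\e}
\qquad\text{satisfies}\qquad
\pa_tz^\e\pm\frac{ic_{\rm ac}|\xi|}\e z^\e=F^\e,
\]
where $z^\e$ is bounded in $C([0,T];L^2_\xi)$ and $F^\e$ is bounded in $L^2(0,T;L^2_\xi)$. The correlation
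\[
K^\e(\xi,\xi'):=\int_0^Tz^\e(t,\xi)\overline{z^\e(t,\xi')}\rd t
\]
is bounded in $L^2(\R^6)$. Integrating the equation for $z^\e\otimes\overline{z^\e}$ in time, we get
\[
\pm ic_{\rm ac}(|\xi|-|\xi'|)K^\e=\e\int_0^T\big(F^\e\otimes\overline{z^\e}+z^\e\otimes\overline{F^\e}\big)\rd t-\e\,z^\e\otimes\overline{z^\e}\,\Big|_0^T=O(\e)\quad\text{in }L^2(\R^6).
\]
Every weak limit point of $K^\e$ therefore vanishes outside the null set $\{|\xi|=|\xi'|\}$. Hence $K^\e\rightharpoonup0$, and for every $\varphi\in L^2(\R^3)$,
\[
\int_0^T\Big|\intr z^\e\varphi\rd\xi\Big|^2\rd t=\iint K^\e(\xi,\xi')\varphi(\xi)\overline{\varphi(\xi')}\rd\xi\rd\xi'\to0.
\]

Let $U^\e$ be $r^\e$ or a component of $(I-\mP)\mfu^\e$. Then $\widehat{U^\e}$ is a combination of the two functions $z^\e$ with bounded coefficients. Consequently $\int U^\e\varphi\rd x\to0$ in $L^2(0,T)$ for every $\varphi\in L^2$. Fix $\chi\in C_c^\infty(\R^3)$. By Rellich's theorem, all the functions $\chi U^\e(t)$ lie in one compact subset of $L^2_x$, on which the expansion in an orthonormal basis converges uniformly. Each coefficient tends to zero in $L^2(0,T)$, so $\chi U^\e\to0$ in $L^2(0,T;L^2_x)$. Interpolation with the $H^s_x$ bound finishes the proof.
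\end{proof}

\subsection{Strong convergence of the fluctuation}

By \eqref{eq:cons}, $\pa_tq^\e$ and $\pa_t\mP\mfu^\e=-\mP\nabla_x\cdot\calA^\e$ are bounded in $L^2(0,T;H^{s-1}_x)$. Thus $(\mP\mfu^\e,q^\e)$ is bounded in $H^s_x$ and equicontinuous in time with values in $H^{s-1}_x$. We apply the theorems of Rellich and Arzel\`a--Ascoli and interpolate. Every sequence $\e\to0$ then has a subsequence along which \eqref{eq:slow} holds for some $(\mfu,\vth)\in L^\infty(0,T;H^s_x)$. This limit satisfies $\nabla_x\cdot\mfu=0$ and takes the initial values in \eqref{eq:NSF}.

Since $\vth^\e=q^\e+\frac\beta{1+\beta}r^\e$ and $\vrh^\e=r^\e-\vth^\e$, Lemma \ref{lem:acoustic} shows that $(\vrh^\e,\mfu^\e,\vth^\e)\to(-\vth,\mfu,\vth)$ in $L^2(0,T;L^2_{\rm loc})$. The functions defining these moments are mutually orthogonal, so
\[
Pg^\e=\Big\{\frac{\vrh^\e}{m_0}+\frac{\mfu^\e\cdot p}{m_2}+\frac{\vth^\e}{m_0\beta}\Big(\frac{|p|^2}\phi-1\Big)\Big\}\sm.
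\]
Together with \eqref{eq:unif}, this gives, for $g$ as in \eqref{eq:g} and every bounded open set $\Omega\subset\R^3$,
\begin{equation}\label{eq:strong}
g^\e\to g\quad\text{strongly in }L^2((0,T)\times\Omega;D^0)\quad\text{and weakly-$\star$ in }L^\infty(0,T;H^s).
\end{equation}

\section{Derivation of the fluid system}\label{sec:NSF}

\subsection{Auxiliary equations and limiting fluxes}\label{ssec:aux}

Let $\chi\in L^2_p$ be orthogonal to $\calN$. By \eqref{eq:v1}, \eqref{eq:v4} and the Riesz representation theorem, there is a unique $\widetilde\chi\in D^0\cap\calN^\perp$ such that
\begin{equation}\label{eq:aux}
-m_2\lal\Pi\nm v,\nm\widetilde\chi\ral=\lal v,\chi\ral\qquad\text{for all }v\in D^0.
\end{equation}
For $v\in\calN$, both sides vanish. This is the weak form of $L\widetilde\chi=\chi$, and it defines $\widetilde A$ and $\widetilde B$. The form $(\chi,\chi')\mapsto\lal\widetilde\chi,\chi'\ral$ is symmetric and negative definite, which gives the signs in \eqref{eq:coeffs}. It is also $O(3)$-invariant, because $\mu$ is radial and $\calN$ is invariant.

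\begin{proposition}\label{prop:flux}
Along the subsequence chosen above, weakly in $L^2((0,T)\times\R^3)$,
\[
\calA^\e\rightharpoonup\frac1{m_2}\Big(\mfu\otimes\mfu-\frac{|\mfu|^2}3\mathbb I_3\Big)-\nu_\hbar\big(\nabla_x\mfu+(\nabla_x\mfu)^T\big),\qquad
\frac2\psi\calB^\e\rightharpoonup\frac1{m_2}\vth\mfu-\kappa_\hbar\nabla_x\vth.
\]
\end{proposition}

\subsection{Computation of the fluxes}

On $\calN$, the projected quadratic term is a projected gradient.

\begin{lemma}\label{lem:quad}
If $g=h\sm\in\calN$ and $\Phi:=\frac12\eta h^2\sm$, then $\Pi\calM_1(g)g=-m_2\Pi\nm\Phi$.
\end{lemma}

\begin{proof}
Take $G=\tau g$ in \eqref{eq:j} and let $\tau\to0$. Then $j=\tau(\nm g-V_1(g)\sm)+O(\tau^2)$ in $L^2_p$. The coefficient of $\tau$ belongs to $\nm\calN$, while $j\perp\nm\calN$. So this coefficient is zero, that is, $V_1(g)=\nabla_ph$. Since $\Pi\nm g=0$, \eqref{eq:M1} and \eqref{eq:derivs} give
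\[
\Pi\calM_1(g)g=-m_2\Pi\big\{\sm\,(\eta h\nabla_ph-\hbar\kappa p\mu h^2)\big\}=-m_2\Pi\big\{\sm\,\nabla_p(\tfrac12\eta h^2)\big\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flux}]
The fluxes are bounded in $L^2$, so it suffices to find their limits as distributions.

\medskip\noindent
\textbf{Step 1. A formula for the limit.}
Let $\chi$ be an entry of $A$ or $B$. Pairing \eqref{eq:pert} with $\widetilde\chi\in D^0$ gives
\[
\frac1\e\lal g^\e,\chi\ral=\e\pa_t\lal g^\e,\widetilde\chi\ral+\nabla_x\cdot\lal g^\e,p\widetilde\chi\ral+\lal\Pi R^\e(g^\e),\nm\widetilde\chi\ral.
\]
By \eqref{eq:cubic}, we may replace $R^\e(g^\e)$ with $\calM_1(g^\e)g^\e$, up to an error $O(\e)$ in $L^2$. The bilinear map \eqref{eq:M1} is bounded from $D^0\times D^0$ to $L^2_p$, because $H^1_p\subset L^4_p$. By \eqref{eq:strong}, it follows that $\calM_1(g^\e)g^\e\to\calM_1(g)g$ in $L^1((0,T)\times\Omega;L^2_p)$. Lemma \ref{lem:quad} and \eqref{eq:aux} now yield
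\begin{equation}\label{eq:fluxlim}
\frac1\e\lal g^\e,\chi\ral\to\lal p\cdot\nabla_xg,\widetilde\chi\ral+\lal\Phi,\chi\ral.
\end{equation}
Here $g=h\sm$ is given by \eqref{eq:g}, so that $h=\mathsf a+\mathsf b\cdot p+\mathsf c|p|^2$ with $\mathsf b=\mfu/m_2$ and $\mathsf c=\vth/(m_0\beta\phi)$.

\medskip\noindent
\textbf{Step 2. Diffusion terms.}
Modulo $\calN$, we have $p\cdot\nabla_xg=A:\nabla_x\mathsf b+2B\cdot\nabla_x\mathsf c$. By parity, the entries of $\widetilde A$ are orthogonal to those of $B$, and the entries of $\widetilde B$ to those of $A$. The group $O(3)$ acts irreducibly on $\R^3$ and on the five-dimensional space of traceless symmetric matrices. On each of these spaces, an invariant symmetric form is therefore a multiple of the Euclidean one, and its trace determines the multiple. As $\nabla_x\cdot\mathsf b=0$, we obtain
\begin{align*}
\lal p\cdot\nabla_xg,\widetilde A\ral&=\frac{\lal\widetilde A,A\ral}5\,\frac{\nabla_x\mathsf b+(\nabla_x\mathsf b)^T}2=-\nu_\hbar\big(\nabla_x\mfu+(\nabla_x\mfu)^T\big),\\
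\lal p\cdot\nabla_xg,\widetilde B\ral&=\frac{\lal\widetilde B,B\ral}3\,2\nabla_x\mathsf c=-\frac\psi2\kappa_\hbar\nabla_x\vth.
\end{align*}

\medskip\noindent
\textbf{Step 3. Convection terms.}
We integrate by parts, using $p\eta\mu=-\nabla_p\mu$, $\nabla_ph=\mathsf b+2\mathsf cp$ and $g\perp A,B$. Modulo multiples of $\mathbb I_3$,
\[
\lal\Phi,A\ral\equiv\frac12\intr\eta\mu h^2\,p\otimes p\rd p\equiv\intr\mu h\,(\mathsf b+2\mathsf cp)\otimes p\rd p\equiv\mathsf b\otimes\mfu.
\]
Since $\lal\Phi,A\ral$ is traceless, it is the traceless part of $\mfu\otimes\mfu/m_2$. In the same way,
\begin{align*}
\lal\Phi,B\ral&=\frac12\intr\mu h\,(|p|^2-\psi)(\mathsf b+2\mathsf cp)\rd p+\frac12\intr\mu h^2p\rd p\\
&=\frac{\mathsf b}2\lal g,(|p|^2-\psi)\sm\ral+\frac{\mathsf b}3\lal g,|p|^2\sm\ral.
\end{align*}
In the last term we used that the odd part of $h^2$ is $2(\mathsf a+\mathsf c|p|^2)\,\mathsf b\cdot p$. By \eqref{eq:rq}, the two moments of $g$ equal $\psi\vth$ and $0$. Hence $\lal\Phi,B\ral=\frac\psi{2m_2}\vth\mfu$. Inserting Steps 2 and 3 in \eqref{eq:fluxlim} completes the proof.
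\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(ii)}]
Use \eqref{eq:slow} and Proposition \ref{prop:flux} in the equations $\pa_t\mP\mfu^\e+\mP\nabla_x\cdot\calA^\e=0$ and $\pa_tq^\e+\frac2\psi\nabla_x\cdot\calB^\e=0$. Since $\nabla_x\cdot\mfu=0$, the limits are
\[
\pa_t\mfu+\frac1{m_2}\mP(\mfu\cdot\nabla_x\mfu)=\nu_\hbar\Delta_x\mfu,\qquad
\pa_t\vth+\frac1{m_2}\mfu\cdot\nabla_x\vth=\kappa_\hbar\Delta_x\vth.
\]
This is \eqref{eq:NSF}, with $\nabla_x\mathfrak p=-m_2^{-1}(I-\mP)(\mfu\cdot\nabla_x\mfu)$. The initial values and the convergences \eqref{eq:slow}, \eqref{eq:fast} and \eqref{eq:strong} were obtained in Section \ref{sec:compact}.

Finally, the difference $Z$ between $(\mfu,\vth)$ and another solution in $L^\infty(0,T;H^s_x)$ satisfies
\[
\ddt\|Z\|_{L^2}^2\le C\|\nabla_x(\mfu,\vth)\|_{L^\infty}\|Z\|_{L^2}^2,\qquad Z(0)=0.
\]
Thus $Z=0$. The limit does not depend on the subsequence, and so the whole family converges.
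\end{proof}

\end{document}
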